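\documentclass[a4paper]{article}
\usepackage[inner=30mm,outer=30mm,textheight=225mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\ppirr}{$\mathbb{P}^2$-irreducible}
\newcommand{\rps}{\mathbb{R}P^3}
\newcommand{\Z}{\mathbb{Z}}

\title{Constraining face pairing graphs \\
    using short cycles in the vertex link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burton's census of the 136 closed non-orientable {\ppirr} 3-manifolds
with at most ten tetrahedra combines three theorems on face pairing
graphs with a computer search.  We give short proofs of all three
theorems, in a stronger form, from a single lemma on cycles in the vertex
link.  We also prove by hand that the census is empty below six
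tetrahedra.  The counts for six to ten tetrahedra are not reproved, and
still depend upon Burton's computation.
\end{abstract}

\section{Introduction}

A census of 3-manifolds is built in two steps.  One first proves that
minimal triangulations avoid certain patterns, and a computer then
searches through whatever remains.  For closed non-orientable {\ppirr}
manifolds, Amendola and Martelli reached six and then seven tetrahedra
\cite{am6,am7}.  Burton reached ten \cite{burton10}, and later eleven
\cite{burton11}.

The census theorem of \cite[Theorem~6.1]{burton10} states that exactly 136
such manifolds can be formed from at most ten tetrahedra, that they have
1390 minimal triangulations, and that each needs at least six
tetrahedra.  The new topology in that paper consists of three constraints
on face pairing graphs (its Theorems~4.6--4.8) and the lemma on
three-face cones that drives them (its Lemma~3.7).  The remainder of the
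proof is an enumeration costing several years of processor time, followed
by an analysis of the output.

This paper simplifies the topological part.  \emph{It falls short of a new
proof of the whole census theorem}: we neither repeat nor replace the
enumeration, and so we do not derive the numbers 136 and 1390.  What we
prove, without a computer, is the following:
\begin{itemize}
    \item The lemmas on cones with one, two and three faces, by one
    colouring argument (Lemma~\ref{l-cycle});
    \item All three graph constraints, for orientable and non-orientable
    manifolds, with layered solid tori replaced by arbitrary pieces
    bounded by a two-face torus (Theorems~\ref{t-bridges}
    and~\ref{t-double});
    \item The clause of the census theorem stating that six tetrahedra
    are necessary (Theorem~\ref{t-six}).
\end{itemize}

The only earlier proofs of the graph constraints that we know are those of
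\cite{burton10}.  They import from \cite{burton04} three lemmas on faces
and cones, a structure theorem for chains, and three older forbidden
subgraphs.  None of these is assumed here.  Beyond textbook facts we use
one result, the equality of Matveev's complexity with the minimal number
of tetrahedra (Theorem~\ref{t-natural}).  This is also quoted in
\cite{burton10}; applying it directly spares us the cell-by-cell
flattening carried out there.  The other savings come from the colouring
argument, and from treating several subgraphs in one calculation.

Several ideas are borrowed.  Adding a disc to a spine and puncturing it
elsewhere is the method by which Martelli and Petronio proved the
orientable case of Lemma~\ref{l-cycle} \cite{mp9}; see also
\cite[Proposition~7.4]{martelli}.  Cutting along two-face tori is theirs as
well.  Burton adapted their method to the non-orientable case using the
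same bipyramids that we use \cite{burton04,burton10}, and later rederived
several local constraints by crushing normal spheres \cite{burton14}.
Our Lemmas~\ref{l-torus} and~\ref{l-isolate} are variants of
\cite[Corollaries~3.8 and~3.9]{burton10}, and the cones that finish the
proof of Theorem~\ref{t-double} are among those he found.
Theorem~\ref{t-six} was first proven, also by hand, by Amendola and
Martelli \cite{am6}.  We use their Stiefel--Whitney surface, but replace
their appeal to the classification of small bricks with a count of edge
degrees, in the spirit of Jaco, Rubinstein and Tillmann \cite{jrt}.

Section~\ref{s-overview} fixes the setting, and Section~\ref{s-prelim}
studies the vertex link.  The graph constraints are proven in
Section~\ref{s-graphs}.  Section~\ref{s-census}, on which they do not
depend, returns to the census.

\section{Overview of the Setting} \label{s-overview}

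Triangulations are formed by gluing the faces of tetrahedra in pairs, and
need not be simplicial.  We assume the following throughout.
\begin{itemize}
    \item $M$ is a closed connected 3-manifold that is \emph{\ppirr}:
    its embedded spheres all bound balls, and it has no two-sided
    projective plane.
    \item $T$ is a \emph{minimal} triangulation of $M$: it has $n$
    tetrahedra, and none has fewer.
    \item $M$ is not $S^3$, $\rps$ or $L_{3,1}$.  These are orientable and
    need at most two tetrahedra, so this is automatic if $n \geq 3$ or if
    $M$ is non-orientable.
\end{itemize}

\begin{defn}[Face Pairing Graph]
    The \emph{face pairing graph} $G$ has the tetrahedra of $T$ as its
    vertices, and one edge for each gluing of two faces.  It is a
    connected 4-valent multigraph.
\end{defn}

By a \emph{spine} of $M$ we mean a compact subpolyhedron whose complement
is an open ball, and in which the link of every point embeds in the
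complete graph $K_4$.  A point whose link is all of $K_4$ is a \emph{true
vertex}.  The next result is due to Matveev for orientable manifolds
\cite{matveev90}, and to Martelli and Petronio in general
\cite[Theorem~2.3]{mpdecomp}.

\begin{theorem} \label{t-natural}
    Under the assumptions above, the least number of true vertices in a
    spine of $M$ is $n$.
\end{theorem}

\section{Preliminary Results} \label{s-prelim}

Until Section~\ref{s-census}, minimality is used only through the
following consequence of Theorem~\ref{t-natural}.

\begin{lemma} \label{l-edge}
    In a triangulation of $M$ with $n+m$ tetrahedra, an edge with distinct
    endpoints lies in at most $m$ distinct tetrahedra.  In particular, $T$
    has only one vertex.
\end{lemma}

\begin{proof}
    Let the edge lie in $d$ tetrahedra, and extend it to a spanning tree of
    the 1-skeleton.  The complement of the dual 2-skeleton has one open
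    ball for each vertex.  Deleting the open 2-cells dual to the tree joins
    these into a single ball, and so leaves a spine.  The centres of the
    $d$ tetrahedra are no longer true vertices, whence $n \leq n+m-d$.
\end{proof}

The vertices of an individual tetrahedron or face are called its
\emph{corners}.  For corners $x,y$ we write $xy$ for the directed edge of
$T$ from $x$ to $y$, and $a^{-1}$ denotes the reverse of a directed edge
$a$.  Since $M$ is a manifold, $a \neq a^{-1}$.  An equation such as
$012=pqr$ means that two faces are glued, with corners matched in the order
written.

Let $L$ be the link of the vertex of $T$.  It is a triangulated sphere,
whose \emph{nodes} are the directed edges of $T$, whose \emph{arcs} are the
corners of faces, and whose triangles are the corners of tetrahedra.  Thus
corner $x$ of a face $xyz$ is an arc joining $xy$ to $xz$.  A cycle in $L$
is \emph{clean} if its nodes lie on distinct edges of $T$.

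\begin{lemma} \label{l-cycle}
    The link $L$ has no clean cycle of length one or two.  A clean cycle
    of length three bounds a triangle of $L$, and its arcs lie in three
    distinct faces of $T$.
\end{lemma}

\begin{proof}
    Let $\gamma$ be a clean cycle of length $k \leq 3$.  Any two corners of
    a face together meet both ends of some edge, so the arcs of $\gamma$
    lie in $k$ distinct faces.

    Let $P$ be the spine dual to $T$.  The ball $M \setminus P$ is an open
    cone on $L$, and the cone on $\gamma$ is a disc $D$ that cuts this ball
    in two.  As the edges and faces involved are distinct, $\partial D$ is
    a simple closed curve crossing $k$ edges and $k$ two-cells of $P$ once
    each.  Hence $P \cup D$ is dual to a triangulation of $M$ with two
    vertices, which we colour black and white.

    This triangulation is obtained from $T$ by ungluing the $k$ faces and
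    inserting a bipyramid, with equator $X_1 \ldots X_k$, black apex $Y$
    and white apex $Z$.  The bipyramid consists of $k$ new tetrahedra
    around the axis $YZ$, which is dual to $D$.  If $k=3$, we use a 3-2
    move to rebuild it from just two new tetrahedra, $YX_1X_2X_3$ and
    $ZX_1X_2X_3$.

    Every edge on the surface of the bipyramid lies in some old
    tetrahedron.  By Lemma~\ref{l-edge}, \emph{if such an edge also lies in
    all the new tetrahedra then its ends have the same colour}.  For
    $k \leq 2$ this applies to both $YX_1$ and $ZX_1$, which is absurd.

    For $k=3$ it applies to the equator, so the $X_i$ share a colour, say
    white.  By Lemma~\ref{l-edge} again, each edge $YX_i$ lies in at most
    two tetrahedra, and therefore in only one old tetrahedron.  The three
    faces $YX_iX_j$ meet in pairs along these edges, so they are glued to
    three faces of a single old tetrahedron.  Each of these faces has
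    exactly one black corner.  A tetrahedron has three such faces only if
    it has exactly one black corner itself, and the triangle of $L$ at this
    corner is bounded by $\gamma$.
\end{proof}

We say that a face \emph{reads} $abc$ if its corners can be labelled
$x,y,z$ so that $xy=a$, $yz=b$ and $zx=c$.  Such a face supplies an arc
from $a^{-1}$ to $b$.  The cases $k=1,2$ above therefore give two rules.
\begin{enumerate}
    \item[(C1)] No face reads $aa^{-1}c$.  Equivalently, $xy \neq xz$ for
    distinct corners $x,y,z$ of a tetrahedron.
    \item[(C2)] If $a$ and $b$ lie on distinct edges, then two distinct
    faces cannot read $abc$ and $abd$.
\end{enumerate}

\begin{defn}[Torus]
    Faces $F$ and $F'$ \emph{form a torus} if they read $abc$ and $acb$,
    where $a,b,c$ lie on distinct edges.
\end{defn}

Such faces are necessarily distinct, and whenever one of them reads $uvw$
the other reads $uwv$.  Their arcs alternate around the hexagon
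\begin{equation} \label{e-hexagon}
    a,\quad b^{-1},\quad c,\quad a^{-1},\quad b,\quad c^{-1}
\end{equation}
in $L$, so $F \cup F'$ is an embedded torus.  Note that if an arc of $F$
joins $u$ to $v$, then an arc of $F'$ joins $u^{-1}$ to $v^{-1}$.

\begin{lemma} \label{l-torus}
    If two distinct faces read $abc$ and $acb$ with $a \neq b$, then they
    form a torus.
\end{lemma}

\begin{proof}
    By (C1), no letter is the reverse of another.  If $c=a$ or $c=b$ then
    $a$ is followed by $b$ in both faces, contrary to (C2).
\end{proof}

\begin{lemma} \label{l-loop}
    If two faces of one tetrahedron are glued together, then its corners
    can be labelled so that $012=123$.
\end{lemma}

\begin{proof}
    Write the gluing as a bijection $f\colon \{0,1,2\} \to \{1,2,3\}$.  If
    $f$ fixed a corner $x$ then the edges from $x$ to $0$ and from $x$ to
    $f(0)$ would be equal, contrary to (C1).  Nor can $f$ swap $1$ and $2$,
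    since $12 \neq 21$.  Thus $(f(1),f(2))$ is $(2,3)$ or $(3,1)$, and
    these differ only by exchanging the labels $1$ and $2$.
\end{proof}

The gluing $012=123$ produces the familiar solid torus with one
tetrahedron and one vertex.

\section{Face Pairing Graphs} \label{s-graphs}

\subsection{Previous Results}

\begin{defn}[Chain]
    A \emph{one-ended chain} in $G$ is a sequence of distinct vertices
    $\Delta_0,\ldots,\Delta_k$ with $k \geq 0$, where $\Delta_0$ carries a
    loop and consecutive vertices are joined by double edges.  Its
    \emph{end} is $\Delta_k$.
\end{defn}

Our target is the following statement, whose three parts are
Theorems~4.6, 4.7 and~4.8 of \cite{burton10}.  The chains and named
vertices within each part are understood to be disjoint.

\begin{theorem}[Burton] \label{t-burton}
    The graph $G$ has the following properties.
    \begin{enumerate}[(a)]
        \item Let the end of a one-ended chain be adjacent to $U$, and let
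        $U$ be joined to $W$ by a double edge.  Then either $U$ and $W$
        extend the chain to a longer one, or the end of the chain is
        adjacent to a further vertex $V$.  In the latter case $V$ is joined
        to $W$ by a double edge, or is adjacent to both $U$ and $W$.
        \item No two adjacent vertices $U,V$ are both joined to the ends of
        the same two one-ended chains.
        \item No two vertices $U,V$ are both joined to the ends of the same
        three one-ended chains.
    \end{enumerate}
\end{theorem}

\subsection{Elimination of Graphs}

The only feature of a chain that matters is its boundary.

\begin{defn}[Block]
    A \emph{block} is a set $B$ of tetrahedra that is joined to the rest of
    $G$ by exactly two edges, where the two corresponding faces form a
    torus.  The three edges of this torus are the \emph{boundary edges} of
    $B$.  The tetrahedra on the outer sides of the two faces, which may
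    coincide, are the \emph{neighbours} of $B$.  A face is \emph{exterior}
    if it belongs to no tetrahedron of $B$.

    A \emph{bridge} between distinct vertices $U,V$ of $G$ is either an
    edge $UV$ of $G$, or a block whose neighbours are $U$ and $V$.
\end{defn}

Since its torus is embedded, a block is a compact 3-manifold with torus
boundary, and so has Euler characteristic zero.  We state two theorems
about blocks, then give two lemmas, and then return to the proofs.

\begin{theorem} \label{t-bridges}
    Two vertices of $G$ cannot be joined by three disjoint bridges of which
    at least one is a block.
\end{theorem}

\begin{theorem} \label{t-double}
    Let a block have distinct neighbours $U$ and $V$, and let $U$ be joined
    to $W$ by a double edge.  Then $W \neq V$, and $V$ is joined to $W$ by
    a double edge or is adjacent to both $U$ and $W$.
\end{theorem}

\begin{lemma} \label{l-chain}
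    A one-ended chain that does not contain every vertex of $G$ is a block,
    and is a solid torus.
\end{lemma}

\begin{proof}
    Exactly two edges of $G$ leave the chain.  We use induction on its
    length.  Label $\Delta_0$ as in Lemma~\ref{l-loop}, and put
    $a=01=23$, $b=02=13$ and $c=30$.  The remaining faces $013$ and $023$
    read $abc$ and $acb$, and $a \neq b$ by (C1).  They form a torus by
    Lemma~\ref{l-torus}.

    Now let the next tetrahedron $0123$ be attached to a torus along its
    faces $012$ and $013$.  Put $c=01$, $a=12$ and $b=20$.  Then $012$
    reads $cab$, so $013$ reads $cba$, giving $13=b$ and $30=a$.  With
    $d=23$, the remaining faces $023$ and $123$ read $ab^{-1}d$ and
    $adb^{-1}$, and Lemma~\ref{l-torus} applies again.  The new tetrahedron
    is simply layered over the edge $c$, so we still have a solid torus.
\end{proof}

\begin{lemma} \label{l-isolate}
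    Let $B$ be a block with distinct neighbours.
    \begin{enumerate}[(a)]
        \item No exterior face contains two different boundary edges.
        \item If a neighbour $0123$ is attached to $B$ along face $123$,
        then none of $01,02,03$ is a boundary edge.  Hence each boundary
        edge occurs exactly once in each neighbour.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (a) The corner between two such edges would be an extra arc joining two
    non-opposite nodes of the hexagon~(\ref{e-hexagon}).  With one or two
    arcs of the hexagon it forms a clean cycle.  By Lemma~\ref{l-cycle},
    some tetrahedron contains the exterior face and both faces of the
    torus.  This tetrahedron lies outside $B$, so the two neighbours
    coincide, a contradiction.

    (b) The faces $012$ and $013$ are exterior.  If $01$ were a boundary
    edge, then by (a) it would be the same edge of $T$ as both $12$ and
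    $13$, which are different.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-bridges}]
    Suppose that $U$ and $V$ are so joined.  Each bridge pairs a face of
    $U$ with a face of $V$ containing the same edges.  Label $U=0123$ so
    that the faces used are $012$, $013$ and $023$, with $012$ attached to
    a block.  Let $0'$ be the corner of $V$ common to their three partners.

    By Lemma~\ref{l-isolate}(b), the edge $01$ occurs just once in $V$.
    This occurrence lies in the partners of both $012$ and $013$, and so
    has $0'$ as an endpoint.  The same holds for $02$.  Label
    $V=0'1'2'3'$ so that these two occurrences join $0'$ to $1'$ and to
    $2'$ respectively.  The partner of each face $0ij$ is then $0'i'j'$.
    Since $012$ and $0'1'2'$ form a torus,
    \[ 01=1'0', \qquad 02=2'0', \qquad 12=2'1'. \]
    For $i=1,2$, the equation $0i=i'0'$ now determines how the bridge at
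    face $0i3$ matches the other edges:
    \[
        \begin{array}{ll}
        \text{an edge of $G$ gives} & 0i3=i'0'3', \text{ and so } 03=i'3'; \\
        \text{a block gives} & 03=3'0' \text{ and } i3=3'i'.
        \end{array}
    \]
    If both of these bridges are edges then $3'1'=3'2'$, contrary to (C1).
    If just one is a block then its boundary edge $03$ occurs twice in $V$,
    contrary to Lemma~\ref{l-isolate}(b).

    So all three bridges are blocks, and $ij=j'i'$ for all $i \neq j$.
    Each edge of $U$ is a boundary edge of some block, so the six edges of
    $U$ are distinct by Lemma~\ref{l-isolate}(b).  It follows that $123$
    and $1'2'3'$ also form a torus, that the eight faces of $U$ and $V$ are
    distinct, and that the tetrahedra not yet mentioned form a fourth
    block.  Attaching a block along its torus does not alter the Euler
    characteristic, and so
    \[ 0=\chi(M)=\chi(U \cup V)=1-6+8-2=1, \]
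    a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-double}]
    Only one edge of $G$ joins $U$ to the block, so $W$ lies outside it.
    By Theorem~\ref{t-bridges} we have $W \neq V$, and so every face of $W$
    is exterior.

    Label $U=0123$ so that $123$ is a face of the torus and $012,013$ are
    glued to $W$.  Let $F'$ be the other face of the torus.  By
    Lemma~\ref{l-isolate}(a), the boundary edges $12$ and $13$ are glued to
    opposite edges of $W$, say $pq$ and $rs$ respectively.  Thus $120$ is
    $pqr$ or $pqs$, and $130$ is $rsp$ or $rsq$.  The two first choices
    together would give $pr=10=rp$.  Using the symmetry that exchanges
    $2,p,q$ with $3,r,s$, we may therefore assume that $130=rsq$, so that
    $01=qr$.

    Each choice for $120$ now gives a cycle of length three in $L$.  We
    write above each arc the face that contains it.
    \begin{itemize}
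        \item If $120=pqs$ then $01=sp$, and the cycle is
        \[ 21 \xrightarrow{\ F'\ } (31=sr) \xrightarrow{\ prs\ }
           (sp=01=qr) \xrightarrow{\ pqr\ } (qp=21). \]
        \item If $120=pqr$ then $01=rp$ and $20=qr=01$, and the cycle is
        \[ 23 \xrightarrow{\ F'\ } (13=rs) \xrightarrow{\ prs\ }
           (rp=01=20) \xrightarrow{\ 023\ } 23. \]
    \end{itemize}
    Both cycles are clean, since $01$ is not a boundary edge by
    Lemma~\ref{l-isolate}(b).  By Lemma~\ref{l-cycle}, the three faces
    shown are distinct and belong to one tetrahedron.  This contains $F'$
    and an exterior face, so it is $V$.  In the first case $V$ shares two
    faces with $W$, and in the second it shares one with $W$ and one
    with~$U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-burton}]
    Every chain in the statement is a block, by Lemma~\ref{l-chain}.
    Parts (b) and (c) are then cases of Theorem~\ref{t-bridges}.  In part
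    (a), if both neighbours of the chain equal $U$ then $U$ and $W$ extend
    it, and otherwise Theorem~\ref{t-double} applies.
\end{proof}

\section{Census Results} \label{s-census}

We close with the part of the census theorem that these methods reach
without a computer.

\begin{theorem}[Amendola and Martelli] \label{t-six}
    If $M$ is non-orientable then $n \geq 6$.
\end{theorem}

Three more facts about $T$ are needed, of which the first and last are
well known \cite{burton04,martelli}.  The \emph{degree} of an edge is the
number of times that it occurs in tetrahedra.

\begin{lemma} \label{l-extra}
    The following hold, whether or not $M$ is orientable.
    \begin{enumerate}[(a)]
        \item No face reads $aaa$.
        \item Let a set $B$ of tetrahedra be joined to the rest of $G$ by
        exactly two edges.  If the tetrahedra of $B$ can be oriented
        compatibly, then $B$ is a block.
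        \item Every edge of degree at most three lies in a tetrahedron that
        carries a loop of $G$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (a) A regular neighbourhood $R$ of such a face has $H_1(R)=\Z_3$ and
    the mod~2 homology of a point.  By duality $\partial R$ is a sphere,
    which must bound a ball on the outside.  The face is then a spine with
    no true vertices, contrary to Theorem~\ref{t-natural}.

    (b) The two faces leaving $B$, suitably oriented, form the boundary of
    an integral 3-chain, so their own boundaries cancel.  By (C1) there is
    no cancellation within a face.  Hence if one reads $abc$, the other
    reads $abc$ or $acb$.  By (a) we may take $a \neq b$.  Now (C2)
    excludes the first reading, and Lemma~\ref{l-torus} applies.

    (c) Otherwise consecutive tetrahedra around the edge differ, so the
    edge is surrounded by two or three distinct tetrahedra.  Its dual
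    2-cell is an embedded bigon or triangle.  The standard 2-0 or 3-2 move
    on the dual spine \cite[Section~1.2]{matveevbook} then reduces the
    number of true vertices, contrary to Theorem~\ref{t-natural}.
\end{proof}

Part (b) shows in passing that, for orientable $M$,
Theorems~\ref{t-bridges} and~\ref{t-double} apply to every subgraph that
is cut off by two edges.

\begin{proof}[Proof of Theorem~\ref{t-six}]
    Each edge of $T$ is a closed curve.  Call it \emph{odd} if it reverses
    orientation, and \emph{even} otherwise.  A face or tetrahedron is even
    if all its edges are.  Every face has zero or two odd sides.  So a
    tetrahedron that is not even is either \emph{triangular} (three odd
    edges at one corner) or \emph{quadrilateral} (four odd edges in a
    cycle).  Let there be $z$ even, $t$ triangular and $q$ quadrilateral
    tetrahedra.  There are $2z+t/2$ even faces, so $t$ is even.

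    We have $q \geq 1$.  For otherwise $t>0$, and no triangle of $L$ has
    exactly two odd nodes.  The triangles with three odd nodes would then
    form a non-empty proper subset of $L$ that is closed under adjacency.

    The midpoints of the odd edges span a closed surface $\Sigma$, made of
    $t$ triangles and $q$ quadrilaterals.  It is dual to $w_1(M)$, so this
    class restricts to $w_1$ of its normal bundle, and $\Sigma$ is
    orientable.  Each component crosses some edge exactly once, so it is
    non-separating and not a sphere.  Cutting $M$ along $\Sigma$ leaves an
    orientable manifold $N$, which is a regular neighbourhood of the
    subcomplex $K$ formed by the vertex and all even cells.  As
    $\partial N$ double covers $\Sigma$, we find that
    \[ \chi(K)=\chi(\Sigma) \text{ is even and at most zero.} \]

    As observed in \cite{am6}, $N$ is not a solid torus.  If it were, then
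    $\Sigma$ would be a torus, and using a flat metric we could isotope the
    meridian of $N$ to cover a simple closed geodesic in $\Sigma$.  The
    normal interval bundle over this geodesic, capped with meridian discs,
    would be a non-separating sphere or a projective plane.  Neither exists
    in $M$, since a one-sided projective plane would force $M=\rps$.

    Finally, a tetrahedron carrying a loop of $G$ is even, since by
    Lemma~\ref{l-loop} its edges are closed curves in a solid torus.  By
    Lemma~\ref{l-extra}(c), \emph{an edge lying in no even tetrahedron has
    degree at least four}.  Suppose now that $n \leq 5$.

    \medskip\noindent\emph{Case 1: $z>0$.}
    An even tetrahedron cannot be adjacent to a quadrilateral one, so
    $t>0$.  This forces $t=2$ and $z,q \leq 2$.  Every cut in a 4-valent
    graph has even size, so both triangular tetrahedra are attached to the
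    set $B$ of even tetrahedra, which is a block by Lemma~\ref{l-extra}(b).
    The complex $K$ consists of $B$ and $-\chi(K)$ further edges.  These
    lie only in quadrilateral tetrahedra, so their degrees sum to at most
    $2q \leq 4$.  There is thus at most one such edge, and by parity there
    is none.  Hence $N \cong B$.

    If $z=1$ then $B$ is a one-ended chain.  If $z=2$ then $B$ has five
    faces, and since $\chi(B)=0$ it has four edges.  Were the two faces of
    its torus on different tetrahedra of $B$, then
    Lemma~\ref{l-isolate}(b) for the complementary block would make all
    three edges at some corner equal to the fourth edge of $B$.  Two of
    them would have the same direction, contrary to (C1).  So both faces
    lie on one tetrahedron, and again $B$ is a one-ended chain.  By
    Lemma~\ref{l-chain}, $N$ is a solid torus, a contradiction.

    \medskip\noindent\emph{Case 2: $z=0$.}
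    Here $K$ has $t/2$ faces and $1+t/2-\chi(K)$ edges, whose degrees sum
    to $3t+2q$.  Each degree is at least four, so
    $-4\chi(K) \leq t+2q-4 \leq 6$, and hence $\chi(K)=0$.  Since $N$ is
    not a solid torus, $K$ cannot collapse to a graph.

    A lone face always has a free edge, by (C1) and Lemma~\ref{l-extra}(a).
    Therefore $t=4$ and $q=1$, and none of the three edges of $K$ occurs
    exactly once in its two faces.  An edge not occurring at all would have
    degree at most two, so each occurs exactly twice.  The six arcs of
    these faces thus form disjoint cycles in $L$.

    In fact they form one hexagon $H$.  If both faces contain all three
    edges, then a cycle of length at most three would be clean, and
    Lemma~\ref{l-cycle} would supply an even tetrahedron.  Otherwise the
    faces read $aab$ and $ccb$, and each gives a path of length three from
    $b$ to $b^{-1}$.

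    Since $\chi(M)=0$, the triangulation has $n+1=6$ edges, of which three
    are odd.  Walk around an odd edge.  Each face that we cross has one
    other odd side, which meets our edge at one of its two ends.  This end
    changes exactly when we pass through the quadrilateral tetrahedron.  So
    each odd edge occurs there an even number of times, and as there are
    four occurrences in all, some odd edge $y$ does not occur there.

    For a suitable direction of $y$, the node $y$ therefore lies only in
    triangles of $L$ with three odd nodes.  There are four of these, so by
    (C1) the edge has degree at most four.  On the other hand, every
    triangle at $y^{-1}$ has its opposite side in $H$.  The open star of
    $y^{-1}$ is then one of the two discs of $L \setminus H$, and so the
    edge has degree six.  This contradiction completes the proof.
\end{proof}

For $6 \leq n \leq 10$, Burton's search discards the graphs that violate
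Theorem~\ref{t-burton}, along with others excluded in \cite{burton04}, and
reports $5$, $3$, $10$, $33$ and $85$ manifolds respectively.
Sections~\ref{s-prelim} and~\ref{s-graphs} can be substituted for the
proofs in Sections~3 and~4 of \cite{burton10} with no change to that
search.  The counts themselves rest on the computation reported there.

\end{document}
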